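\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\Athin}{\mathcal A^{\mathrm{thin}}}
\newcommand{\Athick}{\mathcal A^{\mathrm{thick}}}
\newcommand{\ii}{\mathrm i}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\HCR}{H^*_{\mathrm{CR}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}

\title[Relative $H$-functions under toric wall-crossings]{Relative $H$-functions under toric wall-crossings: a direct proof}
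\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of F.~You's comparison of relative $H$-functions under toric wall-crossings. For a discrepant resolution with smooth nef divisors, we show that the $H$-function of the resolution tends, after analytic continuation, to the $H$-function of the contraction, embedded by an explicit linear map. The proof consists of one contour integral and a degree count for Laurent polynomials. It covers toric stacks, complete intersections and extended $H$-functions. We also include the case of toric normal crossings divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}

The relative quantum cohomology of a pair $(X,D)$ was defined in \cite{FWY} and \cite{TYa}. The mirror theorems of \cite{FTY} and \cite{TYb} describe it by a hypergeometric series, the relative $I$-function. Removing a $\hat\Gamma$-class and the grading gives an equivalent series, the $H$-function. You \cite{You} compared the $H$-functions of log-$K$-equivalent pairs on the two sides of a toric wall.

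For toric boundary divisors the comparison is immediate. For smooth divisors, the argument of \cite[Section 7]{You} is indirect. It realizes the $r$-th root stack as a hypersurface in a stacky $\mathbb P^1$-bundle, and passes to a line bundle over that space by quantum Lefschetz and quantum Serre duality. It then crosses two walls by the method of \cite{CIJ}, removes a partial compactification by an extension of \cite{MS}, and lets $r\to\infty$.

Our purpose is to show that these steps can be omitted. Along a line parallel to the contracted curve class, the $H$-function of the resolution is built from sums of the form
\[
\sum_{s\in\epsilon+\Z_{\geq0}}\frac{\sin\pi s}{\pi s}\,h(s)\,u^s .
\]
Log-$K$-equivalence makes $h$ grow at most polynomially in the imaginary direction. The residue theorem then shows that the sum, continued to $u=\infty$, tends to $h(0)$. This value is the corresponding term of the $H$-function on the other side of the wall.

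\subsection{Set-up}

Let $\phi\colon X_+\dashrightarrow X_-$ be given by a single wall-crossing of toric Deligne--Mumford stacks with projective coarse moduli spaces. Two choices of divisors $D_\pm\subset X_\pm$ are made in \cite{You}.
\begin{enumerate}
\item $D_\pm$ is the sum of the toric divisors whose characters are not on the wall. It contains the locus of indeterminacy.
\item $\phi$ contracts a divisor, and $D_\pm$ is a smooth nef divisor linearly equivalent to the divisor in (1).
\end{enumerate}
In either case one may pass to complete intersections cut out by nef line bundles whose characters are on the wall.

\subsection{Results}

We prove Theorems 1.1 and 1.6 of \cite{You}, the two comparisons announced in its abstract.

\subsubsection{Case (1)}

\begin{theorem}[=Theorem \ref{thm-snc}]
In Case (1), the $H$-functions of the two toric pairs, or of the two complete intersection pairs, are identified component by component, with no analytic continuation.
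\end{theorem}

The proof takes a few lines and is in substance You's. The simplification concerns the second case.

\subsubsection{Case (2)}

Let $y'$ be the variable whose exponent is the degree on the exceptional divisor.

\begin{theorem}[=Theorem \ref{thm-smooth}]\label{thm-intro}
In Case (2), the (extended) $H$-function of $(X_+,D_+)$ has an analytic continuation $\bar H_{(X_+,D_+)}$ in $y'$ such that
\[
\lim_{y'\to0}\bar H_{(X_+,D_+)}=U\,H_{(X_-,D_-)}.
\]
Here $U\colon\HCR(X_-)\to\HCR(X_+)$ is an explicit injective linear map which depends only on the wall-crossing. For a weighted blow-up it is the pullback. The same holds for complete intersections.
\end{theorem}

The statement in \cite{You} leaves the identification of state spaces implicit. We fix its meaning at the start of Section \ref{sec:smooth}. As in \cite{CIJ} and \cite{You}, one variable is analytic and the others are formal.

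Both theorems are about explicit series, so the mirror theorems serve only to interpret them. We use the standard description of toric stacks recalled in Section \ref{sec:toric}, Euler's reflection formula and Stirling's formula. We use no result of \cite{You} or \cite{MS}, and no analytic result of \cite{CIJ}. The further statements of \cite{You} on quantum $D$-modules, rank reduction and FJRW theory are not treated here.

\subsection{Connection to other works}

\subsubsection{Contour integrals}
Our integral is of the classical Mellin--Barnes or Lindel\"of type; see \cite{FGS}. Such integrals were applied to crepant toric wall-crossings in \cite{BHb} and \cite{CIJ}. The closest precedent is the work of Mi \cite{Mia}, \cite{Mib}, who obtained limit formulas of the above shape for particular extremal transitions by continuing their $I$-functions directly. Mi and Shoemaker \cite{MS} then treated hypersurfaces in toric blow-ups by geometric methods. The saving in our argument comes from never computing the expansion at infinity. The contour stays just to the left of $s=0$, so higher order poles play no role and equivariant parameters are unnecessary.

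\subsubsection{Grade restriction}
The definition of $U$ follows the grade restriction rule of \cite{HHP}, \cite{HL} and \cite{BFK}. See \cite{CIJS} for the toric case, and \cite{AL} for its relation with analytic continuation. Lemma \ref{lem-window} is an elementary $K$-theoretic form of that rule, and Lemma \ref{lem-ch} is due to Borisov and Horja \cite{BHa}. We prove both.

\section{Toric birational transformations}\label{sec:toric}

\subsection{Toric set-up}

We follow \cite{BCS} and \cite[Section 4]{CIJ}. Let $K$ be a torus with cocharacter lattice $\LL$, acting on $\C^m$ by characters $D_1,\dots,D_m\in\LL^\vee$. Let $X$ be the quotient stack for a generic stability condition $\omega$. A subset $I\subset\{1,\dots,m\}$ is an \emph{anticone} if $\omega\in\sum_{i\in I}\mathbb R_{>0}D_i$. The characters in an anticone span $\LL^\vee_\Q$, and the collection $\cA$ of anticones is closed under enlargement. A \emph{transversal} of a collection of subsets of $\{1,\dots,m\}$ is a subset meeting each of them. Thus $T$ is a transversal of $\cA$ exactly when its complement is not an anticone.

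For $d\in\LL_\C$ put $I_d=\{i: D_i\cdot d\in\Z\}$, and let $\KK=\{d: I_d\in\cA\}\subset\LL_\Q$. The finite set $\KK/\LL$ indexes the twisted sectors $X^{[d]}$, and $\HCR(X)=\bigoplus H^*(X^{[d]})$. The Stanley--Reisner presentation is
\begin{equation}\label{eq-SR}
H^*(X^{[d]})=\operatorname{Sym}(\LL^\vee_\C)\Big/\Big(\prod_{i\in T\cap I_d}D_i\ :\ T\text{ a transversal of }\cA\Big).
\end{equation}
We write $\one_{[d]}$ for the unit of this ring, and set $\one_{[d]}=0$ for $d\notin\KK$. Products are always taken sector by sector.

Let $\bar\chi\in H^2(X)$ be the class of a character $\chi$, and define $\bp\in\LL\otimes H^2(X)$ by $\chi\cdot\bp=\bar\chi/2\pi\ii$. If $g$ is holomorphic near $d$, Taylor expansion defines a class $g(d+\bp)\one_{[d]}$.

We call $d$ \emph{effective} if $\{i:D_i\cdot d\in\Z_{\geq0}\}$ is an anticone. Otherwise the complement $T$ of this set is a transversal, and $1/\Gamma(1+D_i\cdot(d+\bp))$ is divisible by $\bar D_i$ for each $i\in T\cap I_d$. Hence
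\begin{equation}\label{eq-vanish}
\frac{\one_{[d]}}{\prod_{i=1}^m\Gamma(1+D_i\cdot(d+\bp))}=0\qquad\text{unless $d$ is effective.}
\end{equation}

\subsection{Wall crossing}

Let $X_\pm$ come from adjacent chambers. We mark their data by $\pm$. Let $e\in\LL$ be the primitive normal vector to the wall which is positive on the chamber of $X_+$, and put
\[
M_\pm=\{i:\pm D_i\cdot e>0\},\qquad M_0=\{i:D_i\cdot e=0\},\qquad w_\pm=\sum_{i\in M_\pm}|D_i\cdot e|.
\]
There are a nonempty collection $\Athin$ of subsets of $M_0$, and a collection $\Athick$ of sets meeting both $M_+$ and $M_-$, such that
\begin{equation}\label{eq-anticones}
\cA_\pm=\Athick\cup\{I\cup I': I\in\Athin,\ \emptyset\neq I'\subset M_\pm\}.
\end{equation}
This is \cite[Lemma 5.2]{CIJ}, which does not depend on the wall being crepant. It expresses the fact that a simplicial cone containing one of the chambers either contains a generic point of their common facet in its interior, or has a facet in the wall through that point.

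Let $S_\pm$ be the set of indices which lie in every anticone of $X_\pm$. The corresponding toric divisors are empty. Following \cite[Remark 5.3]{You}, we keep only those in $M_0$ as extended data. The relevant degrees are therefore
\[
\KK^\circ_\pm=\{d\in\KK_\pm: D_i\cdot d=0\text{ for }i\in S_\pm\setminus M_0\}.
\]
A character $F$ is \emph{nef on $X_\pm$} if $F\cdot d\geq0$ for all effective $d\in\KK^\circ_\pm$. Without extended data this is the usual notion. In general it follows from the convexity imposed in \cite[Section 6.1 and Assumption 7.2]{You}, which makes $F$ a nonnegative combination of the characters in any anticone.

\subsection{The $H$-functions}

Let $F_1,\dots,F_n\in\LL^\vee$ be nef on both $X_+$ and $X_-$. Some of them cut out a complete intersection, and the others cut out smooth components of the boundary divisor. The boundary may also contain the toric divisors indexed by a set $P$. Put
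\[
G(v)=\frac{\prod_{a=1}^n\Gamma(1+F_a\cdot v)}{\prod_{i\notin P}\Gamma(1+D_i\cdot v)},\qquad v\in\LL_\C.
\]
We write $y^v=\exp(\log y\cdot v)$ with $\log y\in\LL^\vee_\C$. The change of variables between the two sides in \cite{You} is a change of basis of $\LL^\vee_\C$, so it is built into this notation.

\begin{definition}[{\cite[Sections 5--7]{You}}]
The $H$-functions of the two pairs are
\begin{equation}\label{eq-H}
H_\pm=\sum_{\substack{d\in\KK^\circ_\pm\\ F_a\cdot d\geq0\text{ for all }a}}y^{d+\bp}\,G(d+\bp)\,\one^\pm_{[d]}\,[\one]_{\vec d}.
\end{equation}
The label $\vec d$ lists the degrees of the boundary components on $d$, that is, the contact orders. Given extended contact data $\vec a_1,\dots,\vec a_\ell$, the extended $H$-function is obtained on replacing $[\one]_{\vec d}$ by
\[
\sum_{k\in\Z_{\geq0}^\ell}\frac{x_1^{k_1}\cdots x_\ell^{k_\ell}}{k_1!\cdots k_\ell!}\,[\one]_{\vec d-k_1\vec a_1-\dots-k_\ell\vec a_\ell}.
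\]
\end{definition}

The coefficients in \eqref{eq-H} are classes in $\HCR(X_\pm)$. They give elements of the relative state space by restriction to the complete intersection and to the boundary stratum named by the label.

\section{Relative $H$-functions for toric divisors}

In Case (1) we have $P=M_+\cup M_-$. All the $F_a$ cut out the complete intersection, and $F_a\cdot e=0$. For toric pairs, $n=0$.

\begin{theorem}\label{thm-snc}
Let $d_\pm\in\KK^\circ_\pm$ satisfy $d_+-d_-\in\Q e$. There is a single series $\Phi(y,v)$ such that, for both signs, the coefficient of $\one^\pm_{[d_\pm]}[\one]_{\vec d_\pm}$ in $H_\pm$ is $y^{d_\pm}\Phi(y,\bp)$.
\end{theorem}

\begin{proof}
Let $\LL_0=\{l\in\LL: D_i\cdot l=0\text{ for }i\in P\}$. The degrees in $\KK^\circ_\pm$ with the same sector and label as $d_\pm$ form the coset $d_\pm+\LL_0$. So the coefficient is
\[
y^{d_\pm}\sum_{\substack{l\in\LL_0\\ F_a\cdot(d_\pm+l)\geq0\text{ for all }a}}y^{l+\bp}\,G(d_\pm+l+\bp).
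\]
Both $G$ and the $F_a$ are invariant under translation by $\C e$. Hence the sum does not depend on the sign.
\end{proof}

The prefactors differ by $y^{d_+-d_-}$, a power of the wall-crossing variable $y^e$. The equality in \cite{You} is to be read up to this power, as one sees on replacing $d_+$ by $d_++e$. The extended case follows, since the coefficient of each monomial in $x$ is a constant multiple of \eqref{eq-H} with shifted labels.

\section{Relative $H$-functions for non-toric divisors}\label{sec:smooth}

In Case (2) we have $P=\emptyset$. We name the sides so that the contracted divisor lies in $X_+$. This means that $M_-=\{j\}$ and $\#M_+\geq2$. Write $w=w_-=-D_j\cdot e$. By \eqref{eq-anticones},
\[
\KK^\circ_+=\KK_+,\qquad \KK^\circ_-=\KK_-\cap\ker D_j.
\]
Besides nefness, we assume only the log-$K$-equivalence condition
\begin{equation}\label{eq-crepant}
w+\sum_{a=1}^nF_a\cdot e=w_+.
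\end{equation}
In \cite{You}, the divisors $D_\pm$ are cut out by $F_1=\sum_{i\notin M_0}D_i$, possibly plus a character on the wall, and the remaining $F_a$ lie on the wall. So \eqref{eq-crepant} holds there. Since $e$ is effective on $X_+$, we have $F_a\cdot e\geq0$ for all $a$, and hence $w\leq w_+$.

Decompose $v\in\LL_\C$ as
\[
v=v_0+\sigma(v)e,\qquad \sigma(v)=-\frac{D_j\cdot v}{w},\qquad D_j\cdot v_0=0,
\]
and likewise $\bp=\bp_0+\sigma(\bp)e$. With $q=y^e$ and $y'=q^{-1/w}$ we have
\[
y^v=y^{v_0}q^{\sigma(v)}=y^{v_0}(y')^{D_j\cdot v}.
\]
The specialization $y'=0$ is the limit $q\to\infty$ with all $y^{v_0}$ fixed. For $\beta\in\LL_\Q\cap\ker D_j$, let $H_{\pm,\beta}$ be the sum of the terms of $H_\pm$ with $d\in\beta+\Q e$. Then $H_{-,\beta}$ has at most one term and is independent of $q$. Continuation and limits are taken for each $\beta$ separately.

For a discrepant resolution, the terms of $H_{+,\beta}$ all carry different contact labels. To sum them to a function of $q$ one must identify the labels. We therefore suppress the symbols $[\one]_{\vec d}$, and regard $H_\pm$ as $\HCR(X_\pm)$-valued. This loses no information, because the monomial $y^dx^k$ determines its label, by the same rule on both sides; see also Remark \ref{rmk-labels}. The extended $H$-functions then become $\exp(x_1+\dots+x_\ell)H_\pm$, so it suffices to compare $H_+$ and $H_-$.

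\subsection{The comparison map}

Let $R=\C[\LL^\vee]$ be the ring of functions on $\LL_\C/\LL$ spanned by the monomials $t^\chi(v)=\exp(2\pi\ii\,\chi\cdot v)$. The \emph{weight} of $t^\chi$ is $\chi\cdot e$. Let $R_{[0,N)}$ be the span of the monomials of weights $0,\dots,N-1$. For a set of indices $T$, put $\theta_T=\prod_{i\in T}(1-t^{D_i})$. For a collection $\mathcal B$ of sets, let $J(\mathcal B)$ be the ideal generated by the $\theta_T$ with $T$ a transversal of $\mathcal B$. Write $J_\pm=J(\cA_\pm)$.

\begin{lemma}\label{lem-ch}
The orbifold Chern character
\[
\ch_\pm\colon R\to\HCR(X_\pm),\qquad \ch_\pm(f)=\sum_{[d]\in\KK_\pm/\LL}f(d+\bp)\one^\pm_{[d]},
\]
is surjective with kernel $J_\pm$.
\end{lemma}

\begin{proof}
Near a point $d\in\LL_\C$, the function $\theta_T(d+v)$ is a unit times $\prod_{i\in T\cap I_d}D_i\cdot v$. If $d\notin\KK_\pm$, the complement of $I_d$ is a transversal and gives a unit. So $R/J_\pm$ is supported on the finite set $\KK_\pm/\LL$, and is the product of its local rings. The local ring at $[d]$ is \eqref{eq-SR}.
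\end{proof}

\begin{lemma}\label{lem-window}
For either sign, $R_{[0,w_\pm)}\cap J_\pm\subset J_\mp$.
\end{lemma}

\begin{proof}
Put $J_0=J(\Athin\cup\Athick)$ and $J'=J(\Athin)$. By \eqref{eq-anticones}, we have $J_0\subset J_+\cap J_-\cap J'$. Also by \eqref{eq-anticones}, a transversal of $\cA_\pm$ which misses some thin set contains $M_\pm$. So any $f\in J_\pm$ can be written
\[
f=f_0+\theta_{M_\pm}\eta,\qquad f_0\in J_0,\quad\eta\in R.
\]
The ideal $J'$ is generated by the $\theta_T$ with $T\subset M_0$ a transversal of $\Athin$. For such $T$, the disjoint union $T\cup M_\pm$ meets all thin and thick sets. Hence $\theta_{M_\pm}J'\subset J_0$. These generators have weight zero, so $R/J'$ is a ring of Laurent polynomials in one monomial of weight one, with coefficients in its weight zero part.

In that ring $f=\theta_{M_\pm}\eta$. The highest and lowest coefficients of $\theta_{M_\pm}$ are units, and their degrees differ by $w_\pm$. If $\eta$ were nonzero in $R/J'$, then $f$ would have nonzero terms whose weights differ by at least $w_\pm$. This is impossible for $f\in R_{[0,w_\pm)}$. So $\eta\in J'$, and $f\in J_0\subset J_\mp$.
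\end{proof}

The element $1-t^{D_j}$ lies in $J_-$, and $t^{D_j}$ has weight $-w$. Therefore $\ch_-$ is already surjective on $R_{[0,w)}$. Define
\[
U\colon\HCR(X_-)\to\HCR(X_+),\qquad U(\ch_-f)=\ch_+f\quad\text{for }f\in R_{[0,w)}.
\]
By Lemma \ref{lem-window} with the lower sign, $U$ is well defined. By the same lemma with the upper sign, and since $w\leq w_+$, it is injective. When $w=1$, the map $\phi$ is a weighted blow-up and the line bundles of weight zero on $X_+$ are pulled back from $X_-$. In that case $U$ is the pullback on inertia stacks.

To compute $U$ in general we use the $1$-periodic function
\[
\Delta(s)=\frac1w\sum_{l=0}^{w-1}\exp(2\pi\ii ls)=\exp\big(\pi\ii(w-1)s\big)\frac{\sin\pi ws}{w\sin\pi s}.
\]

\begin{lemma}\label{lem-U}
Let $\beta\in\LL_\Q\cap\ker D_j$, and let $g$ be holomorphic near $\beta$. Then
\[
U\big(g(\beta+\bp)\one^-_{[\beta]}\big)=\sum_{c\in\Q\cap[0,1)}\Delta\big(c+\sigma(\bp)\big)\,g(\beta+\bp_0)\,\one^+_{[\beta+ce]}.
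\]
\end{lemma}

\begin{proof}
Every $f\in R_{[0,w)}$ satisfies the interpolation formula
\begin{equation}\label{eq-interp}
f(v)=\sum_{l=0}^{w-1}\Delta\Big(\sigma(v)-\frac lw\Big)f\Big(v_0+\frac lwe\Big).
\end{equation}
For a monomial this is the orthogonality of the characters of $\Z/w$.

The points $d\in(\KK_+\cup\KK_-)+\Q e$ with $D_j\cdot d\in\Z$ form a finite set modulo $\LL$, which contains $\KK_-/\LL$. By the Chinese remainder theorem, choose $f\in R$ which agrees with $g$ at $[\beta]$ and vanishes at all points of this set other than $[\beta]$, in both cases to order greater than $\dim X_\pm$. Then $\ch_-f=g(\beta+\bp)\one^-_{[\beta]}$. Reduce $f$ modulo $1-t^{D_j}$ to an element of $R_{[0,w)}$. This changes neither $\ch_-f$ nor the right side of \eqref{eq-interp}.

Now put $v=d+\bp$ in \eqref{eq-interp}, with $d\in\KK_+$. The $l$-th term vanishes unless $[d_0+\frac lwe]=[\beta]$. In that case $[d]=[\beta+ce]$ for some $c\in\Q\cap[0,1)$, which is unique because $e$ is primitive. For the representative $d=\beta+ce$ only the term $l=0$ survives, and it has the stated value.
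\end{proof}

\subsection{Analytic continuation}

Let $\Omega$ be the sector $|\arg q-(w-1)\pi|<\pi$ on the Riemann surface of $\log q$.

\begin{proposition}\label{prop-limit}
Let $\beta\in\LL_\Q\cap\ker D_j$ satisfy $F_a\cdot\beta\geq0$ for all $a$, and let $0\leq c<1$. For $(v,\epsilon)$ in a small neighborhood of $(\beta,c)$ in $\ker D_j\times\C$, the series
\[
\sum_{\nu\geq0}G\big(v+(\epsilon+\nu)e\big)\,q^{\epsilon+\nu}
\]
converges for small $q$ and continues holomorphically to $\Omega$. As $q\to\infty$ along a ray in $\Omega$, it tends to $\Delta(\epsilon)G(v)$, uniformly in $(v,\epsilon)$.
\end{proposition}

\begin{proof}
Put $\log u=\log q-\pi\ii(w-1)$, so that $\Omega$ is the sector $|\arg u|<\pi$. Let
\[
h(s)=\frac{\Gamma(1+ws)\prod_a\Gamma\big(1+F_a\cdot(v+se)\big)}{\prod_{i\neq j}\Gamma\big(1+D_i\cdot(v+se)\big)}.
\]
Then $h(0)=G(v)$. Since $D_j\cdot(v+se)=-ws$, the reflection formula $\Gamma(1+ws)\Gamma(1-ws)=\pi ws/\sin\pi ws$ gives
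\begin{equation}\label{eq-reflect}
G(v+se)\,q^s=\Delta(s)\,\frac{\sin\pi s}{\pi s}\,h(s)\,u^s.
\end{equation}

Fix $\delta$ with $0<\delta<\min(1-c,1/w_+)$. For $v$ near $\beta$ and $\re s\geq-\delta$, the arguments in the numerator of $h$ have positive real part, so $h$ is holomorphic there. For $b>0$ and bounded $z$, Stirling's formula gives
\[
\Gamma(z+bs)\sim\sqrt{2\pi}\,(bs)^{z-1/2}\,b^{bs}\exp\big(b(s\log s-s)\big)
\]
uniformly as $s\to\infty$ in this half-plane. By \eqref{eq-crepant}, the slopes $b$ in the numerator and in the denominator of $h$ have the same sum. The last factors therefore cancel, and there are positive constants $C,N,\rho$ with
\begin{equation}\label{eq-bound}
|h(s)|\leq C(1+|s|)^N\rho^{\re s}\qquad(\re s\geq-\delta).
\end{equation}
In particular the series converges for $|u|<1/\rho$.

Take $\epsilon$ near $c$ with $\epsilon\neq0$, and consider
\[
\Psi(s)=\frac{\sin\pi\epsilon}{\sin\pi(s-\epsilon)}\,\frac{h(s)u^s}{s}.
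\]
In $\re s\geq-\delta$ it has at most simple poles, at $0$ and at the points $\epsilon+\nu$ with $\nu\geq0$. The residue at $0$ is $-h(0)$. The residue at $s=\epsilon+\nu$ is $\frac{\sin\pi s}{\pi s}h(s)u^s$. At distance at least a fixed amount from $0$ and from $\epsilon+\Z$, the bound \eqref{eq-bound} gives
\begin{equation}\label{eq-decay}
|\Psi(s)|\leq C'(1+|s|)^N(\rho|u|)^{\re s}\exp\big(-(\pi-|\arg u|)\,|\im s|\big).
\end{equation}
So for $|u|<1/\rho$ and $|\arg u|<\pi$, we may move the line of integration from $\re s=-\delta$ to $\re s=\nu-\delta$, and the integral over the new line tends to zero as $\nu\to\infty$. By the residue theorem, \eqref{eq-reflect} and the periodicity of $\Delta$,
\begin{equation}\label{eq-main}
\sum_{\nu\geq0}G\big(v+(\epsilon+\nu)e\big)q^{\epsilon+\nu}
=\Delta(\epsilon)\left(G(v)-\frac1{2\pi\ii}\int_{-\delta-\ii\infty}^{-\delta+\ii\infty}\Psi(s)\,ds\right).
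\end{equation}
If $c=0$, this extends to $\epsilon=0$ by continuity. By \eqref{eq-decay}, the integral is holomorphic in $(v,\epsilon,u)$ for all $u$ with $|\arg u|<\pi$. On each ray it is $O(|u|^{-\delta})$, uniformly in $(v,\epsilon)$.
\end{proof}

\begin{theorem}\label{thm-smooth}
For each $\beta\in\LL_\Q\cap\ker D_j$, the series $H_{+,\beta}$ converges for small $q\neq0$ and continues to a holomorphic function $\bar H_{+,\beta}$ on $\Omega$. Along every ray in $\Omega$,
\[
\lim_{q\to\infty}\bar H_{+,\beta}=U\,H_{-,\beta}.
\]
Thus $\lim_{y'\to0}\bar H_+=UH_-$, and $H_-=\lim_{y'\to0}L\bar H_+$ for any left inverse $L$ of $U$. The same holds for the extended $H$-functions.
\end{theorem}

\begin{proof}
Write $d=\beta+se$ for the degrees occurring in $H_{+,\beta}$.

\emph{Step 1.} Suppose that $F_a\cdot\beta<0$ for some $a$. Then $H_{-,\beta}=0$. Each $d$ satisfies $F_a\cdot d\geq0$, so $s>0$ and $D_j\cdot d<0$. Suppose that $d$ is effective. The anticone $I=\{i:D_i\cdot d\in\Z_{\geq0}\}$ omits $j$, so $I\cap M_0$ is thin by \eqref{eq-anticones}. Then $(I\cap M_0)\cup\{j\}\in\cA_-$, which makes $\beta$ effective on $X_-$. This contradicts the nefness of $F_a$. So $H_{+,\beta}=0$ by \eqref{eq-vanish}. From now on we assume $F_a\cdot\beta\geq0$ for all $a$.

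\emph{Step 2.} Since $\KK_+/\LL$ is finite, $s$ takes finitely many values modulo $\Z$. For $s\ll0$ we have $D_i\cdot d<0$ for all $i\in M_+$, so $d$ is not effective. Hence only finitely many terms with $s<0$ are nonzero. Each is $q^s$ times a polynomial in $\log q$, and tends to zero.

\emph{Step 3.} Every $d$ with $s\geq0$ satisfies the inequalities in \eqref{eq-H}. These terms add up to the finite sum of series
\[
\sum_{c\in\Q\cap[0,1)}\one^+_{[\beta+ce]}\left[y^v\sum_{\nu\geq0}G\big(v+(\epsilon+\nu)e\big)q^{\epsilon+\nu}\right]_{v=\beta+\bp_0,\ \epsilon=c+\sigma(\bp)}.
\]
The limit in Proposition \ref{prop-limit} is uniform, so by Cauchy's estimates it holds for each Taylor coefficient in $(v,\epsilon)$. The expression therefore continues to $\Omega$ and tends to
\[
\sum_{c\in\Q\cap[0,1)}\Delta\big(c+\sigma(\bp)\big)\,y^{\beta+\bp_0}G(\beta+\bp_0)\,\one^+_{[\beta+ce]}.
\]
This is $UH_{-,\beta}$, by Lemma \ref{lem-U} with $g(v)=y^vG(v)$.
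\end{proof}

\begin{remark}\label{rmk-labels}
One can keep track of the contact order along the divisor cut out by $F_1$ by replacing $[\one]_b$ with $\zeta^b$, for a parameter $\zeta>0$. Put $\kappa=F_1\cdot e$. Then $H_{+,\beta}(q)$ becomes $\zeta^{F_1\cdot\beta-\kappa\sigma(\bp)}H_{+,\beta}(\zeta^\kappa q)$, and $H_{-,\beta}$ becomes $\zeta^{F_1\cdot\beta}H_{-,\beta}$. The variables $x$ are rescaled in the same way on both sides. So the theorem holds for every $\zeta$, with $\zeta^{-\kappa\sigma(\bp)}U$ in place of $U$.
\end{remark}

\subsection{Example: a conic in $\mathbb P^2$}

Let $X_-=\mathbb P^2$, and let $X_+$ be its blow-up at a point, with exceptional curve $E$. Let $D_-$ be a conic through the point, and let $D_+$ be its strict transform. Here $w=1$, $y'=1/q$, and $\epsilon=\sigma(\bp)=-E/2\pi\ii$. Since $E$ annihilates the hyperplane class, summing the series for $\beta=0$ gives
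\begin{multline*}
H_{+,0}=\phi^*H_{-,0}+\epsilon\log\frac q{1+q}\\
+\epsilon^2\Big(\frac{\log^2q}2-\frac{\pi^2}6-\log q\,\log(1+q)-\Li_2(-q)\Big).
\end{multline*}
The inversion formula for the dilogarithm turns this into
\[
\bar H_{+,0}=\phi^*H_{-,0}-\epsilon\log(1+y')+\epsilon^2\big(\log y'\,\log(1+y')+\Li_2(-y')\big),
\]
which tends to $\phi^*H_{-,0}$. The factor $\log y'$ shows why the specialization has to be understood as a limit.

\section{Connection to transitions}

Formula \eqref{eq-H}, without its labels, does not record which $F_a$ cut out the boundary. If all of them cut out the complete intersection, Theorem \ref{thm-smooth} compares absolute $H$-functions. This includes the hypersurfaces related by extremal transitions in \cite{MS}. We do not address the pairings and integral structures studied there.

Both for transitions and for pairs, one may want the map $L$ to be defined on classes already restricted to a zero locus. Lemma \ref{lem-window} provides this as well. Assume, as in \cite{MS} and \cite{You}, that the line bundles given by the $F_a$ are pulled back from the coarse moduli spaces. For $A\subset\{1,\dots,n\}$, let $N_{A,\pm}$ be the quotient of $\HCR(X_\pm)$ by the annihilator of $\prod_{a\in A}\bar F_a$. By the projection formula, $N_{A,\pm}$ is a quotient of the ambient cohomology of the corresponding zero locus. The two agree when the ambient Poincar\'e pairing is nondegenerate, which is a standing assumption of \cite{MS}.

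\begin{proposition}
There is a linear map $L_A\colon N_{A,+}\to N_{A,-}$ such that $H_-=\lim_{y'\to0}L_A\bar H_+$ in $N_{A,-}$.
\end{proposition}

\begin{proof}
Put $\Theta=\prod_{a\in A}(1-t^{F_a})$. On each sector, $\ch_\pm\Theta$ is a unit times $\prod_{a\in A}\bar F_a$. Let $\alpha=\ch_-f$ with $f\in R_{[0,w)}$, and suppose that $U\alpha$ vanishes in $N_{A,+}$. Then $\Theta f\in J_+$. By \eqref{eq-crepant}, $\Theta f$ lies in $R_{[0,w_+)}$. So $\Theta f\in J_-$ by Lemma \ref{lem-window}, and $\alpha$ vanishes in $N_{A,-}$. Hence $U\alpha\mapsto\alpha$ is a well-defined map from a subspace of $N_{A,+}$ to $N_{A,-}$. By Theorem \ref{thm-smooth}, any linear extension of it will do.
\end{proof}

\begin{thebibliography}{CIJS}

\bibitem[AL]{AL} K. Aleshkin and C.-C. M. Liu, \emph{Higgs--Coulomb correspondence and wall-crossing in abelian GLSMs}, arXiv:2301.01266.

\bibitem[BFK]{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

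\bibitem[BCS]{BCS} L. Borisov, L. Chen and G. Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005).

\bibitem[BHa]{BHa} L. Borisov and R. P. Horja, \emph{On the $K$-theory of smooth toric DM stacks}, arXiv:math/0503277.

\bibitem[BHb]{BHb} L. Borisov and R. P. Horja, \emph{Mellin--Barnes integrals as Fourier--Mukai transforms}, Adv. Math. \textbf{207} (2006), arXiv:math/0510486.

\bibitem[CIJ]{CIJ} T. Coates, H. Iritani and Y. Jiang, \emph{The crepant transformation conjecture for toric complete intersections}, Adv. Math. \textbf{329} (2018), arXiv:1410.0024.

\bibitem[CIJS]{CIJS} T. Coates, H. Iritani, Y. Jiang and E. Segal, \emph{$K$-theoretic and categorical properties of toric Deligne--Mumford stacks}, arXiv:1410.0027.

\bibitem[FTY]{FTY} H. Fan, H.-H. Tseng and F. You, \emph{Mirror theorems for root stacks and relative pairs}, Selecta Math. \textbf{25} (2019), arXiv:1811.10807.

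\bibitem[FWY]{FWY} H. Fan, L. Wu and F. You, \emph{Structures in genus-zero relative Gromov--Witten theory}, J. Topol. \textbf{13} (2020).

\bibitem[FGS]{FGS} P. Flajolet, S. Gerhold and B. Salvy, \emph{Lindel\"of representations and (non-)holonomic sequences}, arXiv:0906.1957.

\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[HHP]{HHP} M. Herbst, K. Hori and D. Page, \emph{Phases of $\mathcal N=2$ theories in $1+1$ dimensions with boundary}, arXiv:0803.2045.

\bibitem[Mia]{Mia} R. Mi, \emph{Cubic extremal transition and Gromov--Witten theory}, arXiv:1711.11014.

\bibitem[Mib]{Mib} R. Mi, \emph{Gromov--Witten theory under degree-4 Type II extremal transitions}, arXiv:1810.05783.

\bibitem[MS]{MS} R. Mi and M. Shoemaker, \emph{Extremal transitions via quantum Serre duality}, arXiv:2006.09907.

\bibitem[TYa]{TYa} H.-H. Tseng and F. You, \emph{A Gromov--Witten theory for simple normal-crossing pairs without log geometry}, arXiv:2008.04844.

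\bibitem[TYb]{TYb} H.-H. Tseng and F. You, \emph{A mirror theorem for multi-root stacks and applications}, arXiv:2006.08991.

\bibitem[You]{You} F. You, \emph{Relative quantum cohomology under birational transformations}, arXiv:2204.00509.

\end{thebibliography}

\end{document}
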